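# Hamiltonian nonlinear Schrödinger equations of arbitrary order in a cubic-quintic Klein-Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Hamiltonian envelope equations of every order, at every carrier wave number, for the Klein-Gordon equation with cubic-quintic nonlinearity. The coefficients are given explicitly through the eighth order, three orders beyond the known Hamiltonian equation. We prove that the equation of order $N$, with a spectral cutoff, describes wave packets of amplitude $\varepsilon$ with error $O(\varepsilon^{N-1})$ on the nonlinear time scale. All orders share the bandwidth $\sqrt3\,\omega_0-|k_0|$, and no envelope reduction, Hamiltonian or not, has a larger one.

## I. Introduction

The envelope of a weakly nonlinear wave packet in a dispersive medium obeys the nonlinear Schrödinger equation (NLSE) [1]. Steeper or shorter packets require higher-order corrections, such as those of Dysthe [2]. The nonlinear Klein-Gordon (nKG) equation is a standard model for deriving them.

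One line of work expands the amplitude of the first harmonic. Lukomsky and Gandzha [3] gave an algorithm for any order, and a sixth-order NLSE was obtained from an averaged Lagrangian in Ref. [4]. This amplitude is not a canonical variable, and the truncated equations are not in Hamiltonian form.

A second line, which goes back to Zakharov [5] and Krasitskii [6], keeps the canonical structure. Craig, Guyenne, and Sulem [7] obtained a fourth-order Hamiltonian NLSE for the nKG model. Sedletsky and Gandzha [8] reached the fifth order by inserting the leading nonlinear frequency shift into the dispersion operator, and later treated the same order by Routhian reduction [9]. To our knowledge, this is the highest order available in Hamiltonian form for a general carrier. Reference [8] gives neither a rule for further orders nor an error estimate.

There are also related normal forms. Bambusi, Carati, and Ponno [10] justified the cubic NLSE as a resonant normal form. For zero carrier wave number, Pasquali [11] constructed normal forms of arbitrary order, and similar expansions appear in nonrelativistic effective field theory [12, 13].

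The purpose of this work is to complete the Hamiltonian hierarchy for an arbitrary carrier. We obtain:

1. an exactly canonical envelope variable and its Hamiltonian to all orders (Theorem 1), unique through the sixth order (Theorem 2);
2. the cubic and quintic terms in closed form, and the explicit eighth-order equation (17)–(19);
3. an error bound at every order (Theorem 3);
4. the exact bandwidth of the hierarchy (Theorems 1 and 4).

The general tools are known. Harmonics are treated as independent variables in Refs. [14, 15], Lie transforms are classical, and our final error estimate follows the Gronwall argument of Kirrmann, Schneider, and Mielke [16].

Section II introduces the model, and Sect. III constructs the canonical variable. The eighth-order NLSE is derived in Sect. IV. Section V estimates the error, Sect. VI shows that the bandwidth is optimal, and Sect. VII concludes.

## II. Nonlinear Klein-Gordon model and its harmonics

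We consider $\phi_{tt}-c^2\phi_{xx}+\alpha_1\phi+\alpha_3\phi^3+\alpha_5\phi^5=0$ with $\alpha_1>0$. Rescaling $x$ and $t$ sets $c=\alpha_1=1$:

$$\phi_{tt}-\phi_{xx}+\phi+\alpha_3\phi^3+\alpha_5\phi^5=0. \tag{1}$$

The linear frequency is $\omega(k)=\sqrt{1+k^2}$. By reflection we may take the carrier wave number $k_0\ge0$, and we put $\omega_0=\omega(k_0)$. The sum

$$\phi=\sum_{m\ \mathrm{odd}}\phi_m(x,t)\,e^{imk_0x},\qquad \phi_{-m}=\bar\phi_m, \tag{2}$$

solves Eq. (1) whenever

$$\partial_t^2\phi_m+\hat\omega_m^2\phi_m+(\alpha_3\phi^3+\alpha_5\phi^5)_m=0,\qquad \hat\omega_m=\omega(mk_0+D),\quad D=-i\partial_x. \tag{3}$$

Here $\phi$ stands for $\sum\phi_me^{im\theta}$ with an independent phase $\theta$. The symbol $(\cdot)_m$ is the coefficient of $e^{im\theta}$, and $\langle\cdot\rangle$ is the mean over $\theta$. The $\phi_m$ are independent fields, even when $k_0=0$.

We introduce one symplectic coordinate of the type used in Ref. [7] for each odd $m$, positive or negative:

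$$z_m=\tfrac1{\sqrt2}\big(\hat\omega_m^{1/2}\phi_m+i\hat\omega_m^{-1/2}\partial_t\phi_m\big),\qquad \phi_m=(2\hat\omega_m)^{-1/2}(z_m+\bar z_{-m}). \tag{4}$$

Then Eq. (3) becomes $i\partial_tz_m=\delta H/\delta\bar z_m$, with

$$H=H_2+H_4+H_6=\sum_m\int\bar z_m\hat\omega_mz_m\,dx+\int\big\langle\tfrac14\alpha_3\phi^4+\tfrac16\alpha_5\phi^6\big\rangle dx. \tag{5}$$

We write this as $\partial_tz_m=\{z_m,H\}$. Shifts of $\theta$ are generated by the conserved wave action $\mathcal N=\sum_m m\int|z_m|^2dx$.

A translation-invariant multilinear term multiplies a product of Fourier modes with wave numbers $q_1,\dots,q_n$ by a function of the $q_j$, called its kernel. An *envelope reduction* is a formal solution of Eq. (3) of the form

$$\phi_m=\Phi_m(u),\qquad iu_t=\hat\omega_1u+F(u), \tag{6}$$

where $\Phi_m$ and $F$ are power series in $u,\bar u$ made of such terms. We require that:

- $\Phi_1=v+O(u^3)$ and $F=O(u^3)$, where $v=(2\hat\omega_1)^{-1/2}u$;
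- the change $u\to e^{i\alpha}u$ multiplies $\Phi_m$ by $e^{im\alpha}$ and $F$ by $e^{i\alpha}$;
- the kernels are real, which expresses the symmetry $(x,t)\to(-x,-t)$.

The reduction has *bandwidth* $r$ if its kernels are continuous, and Eq. (3) holds, for $\sum|q_j|<r$. This domain is preserved when one term is substituted into another. The reduction is *canonical* if $\sum_m\int dz_m\wedge d\bar z_m=\int du\wedge d\bar u$.

## III. Canonical envelope variable to all orders

Put $u=z_1$ and $w=(z_m)_{m\ne1}$, and define

$$r_*=\sqrt3\,\omega_0-k_0. \tag{7}$$

We will remove from $H$ all terms linear in $w$.

A term of a Hamiltonian contains factors $z_{m_j}$ ($\sigma_j=1$) or $\bar z_{m_j}$ ($\sigma_j=-1$), with wave numbers subject to $\sum\sigma_jq_j=0$. Call it *admissible* if $\sum\sigma_jm_j=0$ and its kernel is real-analytic for $\sum|q_j|<2r_*$. All terms of $H$ are admissible.

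The Poisson bracket of admissible terms is admissible. Indeed, the bracket contracts one factor from each term. The wave number $Q$ of this factor is bounded by the sum of the remaining $|q_j|$ of either term. Hence $\sum|q_j|<2r_*$ for the bracket implies the same inequality for both terms. The index $m$ of the contracted factor is fixed by the other indices, so each kernel is a finite sum. The usual identities for formal Lie series therefore hold on this domain.

Consider a term $L$ containing one factor $\bar z_m$, $m\neq1$, and otherwise only $u$ and $\bar u$. Then $\{H_2,L\}=i\Delta L$, meaning that the kernel is multiplied by $i\Delta$, where

$$\Delta=\sum_j\sigma_j\,\omega(k_0+q_j)-\omega(mk_0+Q),\qquad m=\sum_j\sigma_j,\quad Q=\sum_j\sigma_jq_j. \tag{8}$$

The sums run over the factors $u$ and $\bar u$. The key fact, proved in Appendix A, holds for any number of factors:

$$\Delta\ne0\quad\text{whenever}\quad \sum_j|q_j|+|Q|<2r_*. \tag{9}$$

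Let $\mathcal C$ be the formal time-one flow of a generator $\chi=\chi_4+\chi_6+\dots$, so that

$$\tilde H=H\circ\mathcal C=H+\{H,\chi\}+\tfrac12\{\{H,\chi\},\chi\}+\dots \tag{10}$$

The part of degree $n$ is $\{H_2,\chi_n\}$ plus terms built from $H$ and $\chi_4,\dots,\chi_{n-2}$. Among the latter, let $L_n+\bar L_n$ be those linear in $w$, with $L_n$ containing the $\bar z_m$. Set

$$\chi_n=iL_n/\Delta+\text{c.c.} \tag{11}$$

By (9), $\chi_n$ is admissible, and it cancels $L_n+\bar L_n$. By induction, $\tilde H$ has no terms linear in $w$. Thus $w=0$ is invariant, and the motion on it has the Hamiltonian $K(u)=\tilde H(u,0)$.

The map $\Gamma(u)=\mathcal C(u,0)$ is canonical and sends this motion to solutions of Eq. (3). Since $\{\mathcal N,\chi\}=0$, it preserves the wave action. The kernels of $\chi$ are imaginary, so those of $K$ and $\Gamma$ are real. Finally, in a term of $\Gamma$ or $\delta K/\delta\bar u$, the output wave number is at most $\sum|q_j|$ in modulus. The condition $\sum|q_j|<r_*$ on the inputs therefore keeps it in the admissible domain. We have proved the following.

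**Theorem 1.** *For every $k_0\geq0$, $\alpha_3$, and $\alpha_5$, formulas (10) and (11) define a canonical envelope reduction with*

$$iu_t=\frac{\delta K}{\delta\bar u},\qquad K=H\circ\Gamma=K_2+K_4+K_6+\dots,\qquad \mathcal N\circ\Gamma=\int|u|^2dx. \tag{12}$$

*The Hamiltonian $K$ is real and phase invariant. The kernels of the reduction, in all degrees, are real-analytic for $\sum|q_j|<r_*$.*

Taylor expansion of the kernels at $q=0$ turns $K$ and $\Gamma$ into series of differential monomials. The *weight* of a monomial is its number of factors plus its number of derivatives. Let $K^{(N)}$ collect the terms of weight at most $N+1$. Then

$$iu_t=\delta K^{(N)}/\delta\bar u \tag{13}$$

is the Hamiltonian NLSE of order $N$, with orders counted as in Ref. [8]. It is a local equation, and it conserves $K^{(N)}$, $\int|u|^2dx$, and $\int\bar uDu\,dx$.

**Theorem 2.** *All canonical reductions whose kernels are analytic at $q=0$ give the same equation (13) for $N\le6$. This is false for $N=7$.*

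*Proof.* Let $\Gamma'$ be another such reduction, and write $\mathcal C^{-1}\Gamma'=(g(u),w(u))$. Since $\tilde H$ has no terms linear in $w$, the term of lowest degree in $w(u)$ is annihilated by $\Delta$. Hence $w(u)=0$. Thus $g$ is canonical and the new Hamiltonian is $K\circ g$.

The part of $g(u)-u$ of lowest weight is a Hamiltonian vector field. Its generator is real-valued, has degree at least four, and has an imaginary kernel. This kernel is therefore odd under the exchange of the arguments of $u$ with those of $\bar u$. It is also symmetric within each group. The only symmetric polynomials of degree at most one are combinations of a constant and $\sum q_j=\sum q_j'$, and these are even. So the generator has weight at least six, and $g-\mathrm{id}$ raises weights by at least four.

The map $g$ commutes with phase rotations and translations, so it preserves $\int|u|^2dx$ and $\int\bar uDu\,dx$. The remaining terms of $K$ have weight at least four. Hence $K\circ g-K$ has weight at least eight.

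For the last claim, take the flow of $\int(|u|^2)_x\operatorname{Im}(\bar uu_x)\,dx$. It changes $K_4$ at weight eight by a kernel proportional to $(q_1q_2-q_1'q_2')^2$. ∎

From the seventh order on, our coefficients refer to the choice (11).

## IV. Eighth-order NLSE in Hamiltonian form

Setting $w=0$ in (5) gives $K_2=\int\bar u\hat\omega_1u\,dx$ and $K_4=\frac32\alpha_3\int|v|^4dx$. The quartic terms linear in $w$ are

$$L_4=\sum_{m=3,-1,-3}\int\bar z_mF_m\,dx,\qquad F_m=\alpha_3(2\hat\omega_m)^{-1/2}\big((ve^{i\theta}+\text{c.c.})^3\big)_m.$$

The flow of $\chi_4$ produces $z_m=F_m/\Delta$ at cubic order. Formula (10) then gives

$$K_6=\Big[H_6+\tfrac12\{L_4+\bar L_4,\chi_4\}\Big]_{w=0}=\tfrac{10}3\alpha_5\int|v|^6dx+\sum_m\operatorname{Re}\int\bar F_m\,(F_m/\Delta)\,dx.$$

Combining the terms with $m=\pm3$, we obtain

$$K_6=\operatorname{Re}\int\Big(\tfrac{10}3\alpha_5|v|^6+\alpha_3^2\,\bar v^3\,G_3[v,v,v]-9\alpha_3^2\,|v|^2\bar v\;G_1[v,v,\bar v]\Big)dx. \tag{14}$$

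With $k_j=k_0+q_j$ and $\omega_*=\omega(k_1+k_2-k_3)$, the two kernels are

$$G_3=\frac1{\big[\sum_{j}\omega(k_j)\big]^2-\omega^2(k_1+k_2+k_3)},\qquad G_1=\frac1{2\omega_*[\omega(k_1)+\omega(k_2)-\omega(k_3)+\omega_*]}. \tag{15}$$

No expansion in the spectral width has been made, so $K_4$ and $K_6$ contain the cubic and quintic terms of every order. The harmonics are

$$\phi_1=v-3\alpha_3G_1[v,v,\bar v]+O(u^5),\qquad \phi_3=\alpha_3G_3[v,v,v]+O(u^5). \tag{16}$$

The eighth-order equation requires $K_6$ through three derivatives and $K_8$ through one. The first expansion is carried out in Appendix B.

For the second, the kernel of $K_8$ is symmetric in the arguments of $v$ and in those of $\bar v$. Up to quadratic deviations, it therefore equals its value when all eight wave numbers equal their mean. That value is determined by uniform wave trains and is found in Appendix C.

Up to terms of weight ten, the result is

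$$\boxed{K=\operatorname{Re}\int\Big[\bar u\hat\omega_1u+\tfrac32\alpha_3|v|^4+\bar v^3\Big(\hat T_0v^3-4\hat T_2B_2+\tfrac{4i}3\hat T_3B_3\Big)+\bar v^4\hat Rv^4\Big]dx.} \tag{17}$$

Here

$$B_2=v^2v_{xx}-vv_x^2,\qquad B_3=v^2v_{xxx}-3vv_xv_{xx}+2v_x^3,$$

and $\hat T_j=T_j(k_0+D/3)$, $\hat R=R(k_0+D/4)$. With $\omega=\omega(k)$,

$$\begin{aligned}
T_0(k)&=\frac{10\alpha_5}3+\frac{\alpha_3^2}8-\frac{9\alpha_3^2}{4\omega^2},\\
T_2(k)&=-\frac{3\alpha_3^2\,(k^4+98k^2-27)}{128\,\omega^6},\\
T_3(k)&=\frac{3\alpha_3^2\,k\,(k^4-126k^2+69)}{128\,\omega^8},\\
R(k)&=\frac{5\alpha_3\alpha_5}4-\frac{21\alpha_3^3}{64}-\frac{240\alpha_3\alpha_5+9\alpha_3^3}{16\,\omega^2}+\frac{27\alpha_3^3}{4\omega^4}.
\end{aligned} \tag{18}$$

The evolution equation is

$$iu_t=\hat\omega_1u+(2\hat\omega_1)^{-1/2}\Big[3\alpha_3|v|^2v+\frac{\delta(K_6+K_8)}{\delta\bar v}\Big], \tag{19}$$

where $K_6$ and $K_8$ are the sextic and octic parts of (17). Its local form (13), for any $N\le8$, follows by expanding the operators in $D$ and keeping the weights up to $N$. The powers of $\hat\omega_1$ expand in Gegenbauer polynomials:

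$$\hat\omega_1^\gamma=\omega_0^\gamma\sum_{n\ge0}C_n^{(-\gamma/2)}(-k_0/\omega_0)\,(D/\omega_0)^n.$$

For $N=5$ we recover the equation of Ref. [8], after removing the factor $e^{-i\omega_0t}$ from $u$. Its cubic coefficients come from expanding the kernel $\frac38\alpha_3\prod_{j=1}^4\omega(k_0+q_j)^{-1/2}$ of $K_4$ to second order. Its quintic coefficient is

$$Q_1^{(5)}=-\frac{3T_0(k_0)}{8\omega_0^3}=\frac{27\alpha_3^2}{32\omega_0^5}-\frac{3\alpha_3^2}{64\omega_0^3}-\frac{5\alpha_5}{4\omega_0^3}.$$

## V. Accuracy of the slow modulation approximation

Fix $N\ge3$. Let $h_N(q)$ be the sum of the Taylor terms of $\omega(k_0+q)$ of degrees $2,\dots,N-1$. Choose $\delta\in(0,1]$ so that $h_N(q)\ge\frac14\omega''(k_0)q^2$ for $|q|\le\delta$, and let $\Pi$ be the Fourier projection onto this interval. We study

$$iu_t=\Pi\,\frac{\delta K^{(N)}}{\delta\bar u},\qquad u(0)=\Pi[\varepsilon U(\varepsilon x)]. \tag{20}$$

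The cutoff keeps the Hamiltonian form and the three conservation laws. Let $\phi^{(N)}$ and $\pi^{(N)}$ be the series for $\phi$ and $\phi_t$ given by $\Gamma(u)$, truncated at weight $N$.

**Theorem 3.** *Let $U\in H^{N+1}$ be a function on the line or a periodic function. There are constants $C,c_0>0$ such that, for all small $\varepsilon$, Eq. (20) has a global solution with $\sup|u|\le C\varepsilon$. The solution of Eq. (1) with initial data $(\phi^{(N)},\pi^{(N)})|_{t=0}$ satisfies*

$$\sup_x|\phi-\phi^{(N)}|\le C\varepsilon^{N-1}e^{C\varepsilon^2|t|}\qquad\text{for } |t|\le c_0\,\varepsilon^{-2}\ln(1/\varepsilon). \tag{21}$$

*Proof.* For a function whose Fourier transform is a finite measure, put

$$\|g\|_s=\int(1+|q|/\varepsilon)^s\,d|\hat g|(q).$$

The norm $\|\cdot\|_0$ is submultiplicative, bounds the supremum, and is unchanged by multiplication by $e^{imk_0x}$. The Cauchy-Schwarz inequality gives $\|u(0)\|_N\le C\varepsilon$. In the periodic case, $L^2$ norms below are taken over one period.

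*Global bound.* On the range of $\Pi$, Eq. (20) is an ordinary differential equation in $L^2$ with a bounded polynomial nonlinearity. It conserves $\|u\|_{L^2}^2\le C\varepsilon$, so its solution is global. Splitting the spectrum at $|q|=\lambda\ge\varepsilon$ gives

$$\|u\|_0^2\le C\big(\lambda\|u\|_{L^2}^2+\lambda^{-1}\|u_x\|_{L^2}^2\big). \tag{22}$$

With $\lambda=1$ this shows $\|u\|_0\le1$. The nonquadratic part $K_{\rm nl}$ of $K^{(N)}$ then obeys $|K_{\rm nl}|\le C\varepsilon\|u\|_0^2$.

By the three conservation laws, $\int\bar u\,h_N(D)u\,dx+K_{\rm nl}$ is constant. It is $O(\varepsilon^3)$ at $t=0$. Using (22) with $\lambda=A\varepsilon$, we get

$$\|u_x\|_{L^2}^2\le CA\varepsilon^3+CA^{-1}\|u_x\|_{L^2}^2.$$

For large fixed $A$, this yields $\|u_x\|_{L^2}^2\le C\varepsilon^3$, and hence $\|u\|_0\le C\varepsilon$ for all $t$.

The nonlinear part $X$ of $\delta K^{(N)}/\delta\bar u$ satisfies $\|X\|_N\le C\|u\|_0^2\|u\|_N$, and the linear flow preserves $\|\cdot\|_N$. Therefore $\|u(t)\|_N\le C\varepsilon e^{C\varepsilon^2|t|}$.

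*Residual.* Write $n(\phi)=\alpha_3\phi^3+\alpha_5\phi^5$ and

$$R_1=\partial_t\phi^{(N)}-\pi^{(N)},\qquad R_2=\partial_t\pi^{(N)}+(1-\partial_x^2)\phi^{(N)}+n(\phi^{(N)}).$$

None of these operations lowers weight. By Theorem 1, the residuals therefore consist of finitely many monomials of weight at least $N+1$, together with terms linear in the cutoff error $(1-\Pi)X$.

Consider a monomial with $p$ factors and $l$ derivatives, where $p+l\ge N+1$. Since all $|q_j|\le1$, its symbol is bounded by $\max|q_j|^{\min(l,N)}$. Its norm is thus at most

$$C\varepsilon^{\min(l,N)}\|u\|_0^{p-1}\|u\|_N\le C\varepsilon^{N+1}e^{C\varepsilon^2|t|}.$$

The cutoff error is smaller, because $\|(1-\Pi)X\|_0\le(\varepsilon/\delta)^N\|X\|_N$. Both residuals have bounded spectrum, so

$$\|\omega(D)R_1\|_0+\|R_2\|_0\le C\varepsilon^{N+1}e^{C\varepsilon^2|t|}.$$

*Error.* The function $\zeta=\omega(D)(\phi-\phi^{(N)})+i(\phi_t-\pi^{(N)})$ vanishes at $t=0$ and obeys

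$$\zeta_t=-i\omega(D)\zeta-i\big[n(\phi)-n(\phi^{(N)})\big]-\omega(D)R_1-iR_2.$$

Taking real parts gives $\|\phi-\phi^{(N)}\|_0\le\|\zeta\|_0$. While $\|\zeta\|_0\le\varepsilon$, the square bracket has norm at most $C\varepsilon^2\|\zeta\|_0$. The linear flow is an isometry, so Gronwall's inequality gives $\|\zeta\|_0\le C\varepsilon^{N-1}e^{C\varepsilon^2|t|}$.

For small $c_0$, this stays below $\varepsilon$ on the interval in (21). The solution, which exists locally by contraction in this norm, therefore continues throughout that interval. ∎

On times of order $\varepsilon^{-2}$, the error bound improves from $O(\varepsilon^4)$ for the equation of Ref. [8] to $O(\varepsilon^7)$ for the eighth-order equation.

## VI. Sideband perturbations and limiting bandwidth

The number $r_*$ has a physical meaning. Four carrier waves resonate with two free waves of wave numbers $2k_0\pm\sqrt3\,\omega_0$, and the nearer one lies at distance $r_*$ from the carrier. We show that the nonlinearity always couples to this resonance.

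**Theorem 4.** *If $(\alpha_3,\alpha_5)\ne(0,0)$, no envelope reduction, canonical or not, has bandwidth $r>r_*$. The obstruction occurs in degree five if $\alpha_5\ne\frac3{10}\alpha_3^2$, and in degree seven otherwise.*

*Proof.* Suppose such a reduction exists through degree seven. Its solution $u=be^{-i\nu t}$, with $b$ real, gives the uniform wave train $\phi=f(\theta)$, $\theta=k_0x-\nu t$, of Appendix C. We use the first harmonic $a$ of $f$ as the expansion parameter and put $\Omega^2=\nu^2-k_0^2$.

Perturb $u$ by sidebands $\pm q$, with $q$ near $-r_*$. The linearized equation (6) is a $2\times2$ system. It involves only kernels with one nonzero argument, so its entries are series in $a^2$ with coefficients continuous in $q$.

At $a=0$ the system is diagonal, with eigenvalues $\omega(k_0+q)-\omega_0$ and $\omega_0-\omega(k_0-q)$. These differ because $\omega$ is strictly convex. The first eigenvalue therefore continues to a series $\mu(q,a)$ with coefficients continuous in $q$, and so does its eigenvector. The second component of that eigenvector is $O(a^2)$.

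Applying the linearized maps $\Phi_m$ gives a solution of the linearized system (3), modulo $a^8$:

$$\delta\phi=e^{i(qx-\mu t)}\sum_j\eta_je^{i(2j+1)\theta}+\text{c.c.},\qquad \eta_0=1,\quad \eta_j=O(a^{2|j|}).$$

All Taylor coefficients of the $\eta_j$ are continuous in $q$. Define

$$s=\frac{\nu(\nu+\mu)-k_0(k_0+q)}{\Omega^2},\qquad U_l=\frac{(3\alpha_3f^2+5\alpha_5f^4)_{2l}}{\Omega^2}=O(a^{2|l|}).$$

The linearized equations then read

$$\big[\Lambda-4j(s+j)\big]\eta_j+\sum_{l\ne0}U_l\,\eta_{j-l}=O(a^8),$$

with $\Lambda$ independent of $j$. The equation with $j=0$ shows that $\Lambda=O(a^4)$. Those with $j=-1$ and $j=-2$ become

$$4(s-1)\eta_{-1}+U_1=O(a^6),\qquad 8(s-2)\eta_{-2}+U_2+U_1\eta_{-1}=O(a^8).$$

At $a=0$, the quantity $s$ equals $s_0(q)=\omega_0\omega(k_0+q)-k_0(k_0+q)$. The function $s_0-2$ has a simple zero at $q=-r_*$. Eliminating $\eta_{-1}$ near this point gives

$$(s-2)Z=\tfrac14U_1^2-U_2+O(a^8),\qquad Z=8\eta_{-2}+\frac{U_1^2}{4(s-1)}=Z_4a^4+Z_6a^6+\dots \tag{23}$$

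The right-hand side does not depend on $q$. By Appendix C,

$$\Omega^2\big(U_2-\tfrac14U_1^2\big)=\big(5\alpha_5-\tfrac32\alpha_3^2\big)a^4+\big(\tfrac{15}4\alpha_3^3-\tfrac{37}2\alpha_3\alpha_5\big)a^6+O(a^8). \tag{24}$$

The $a^4$ terms of (23) at $q=-r_*$ force $\alpha_5=\frac3{10}\alpha_3^2$. This step uses the reduction only through degree five.

With this value of $\alpha_5$ we have $(s_0-2)Z_4\equiv0$, so $Z_4\equiv0$ by continuity. The $a^6$ terms then give $(s_0-2)Z_6=\frac95\alpha_3^3$. At $q=-r_*$ this forces $\alpha_3=0$, and hence $\alpha_5=0$. ∎

The ratio $\alpha_5/\alpha_3^2=3/10$ is that of the sine-Gordon model. The cancellation at this ratio is the familiar vanishing of its two-to-four scattering amplitude [17].

This also provides a check of (24). The next sine-Gordon term, $\frac3{70}\alpha_3^3\phi^7$, would add $\frac95\alpha_3^3a^6$ to (24) and cancel the remaining $-\frac95\alpha_3^3a^6$. The cubic-quintic model lacks that term.

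## VII. Conclusions

The Hamiltonian NLSE for the cubic-quintic Klein-Gordon model extends to every order and every carrier wave number. Its cubic and quintic parts are known in closed form, and Eqs. (17)–(19) give it completely through the eighth order. The fifth-order equation of Ref. [8] is a member of this hierarchy and is uniquely determined, as is the sixth-order one.

The Hamiltonian structure supplies the global bound on which the error estimate rests. That estimate concerns the equation with a spectral cutoff and initial data prepared by the map $\Gamma$. We make no claim that the full series converges. Its kernels are regular exactly up to the bandwidth $\sqrt3\,\omega_0-|k_0|$, and no other choice of envelope variable can enlarge it.

## Appendix A: Absence of resonances

We prove (9). Let

$$h(q)=\omega(k_0+q)-\omega_0-k_0q/\omega_0.$$

This function is convex and nonnegative, with $h(0)=0$. Hence $h(p)+h(p')\le h(p+p')$ whenever $p$ and $p'$ have the same sign. With $n=m-1$, formula (8) becomes

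$$\Delta=\frac n{\omega_0}+\sum_j\sigma_jh(q_j)-h(nk_0+Q). \tag{A1}$$

The numbers $-\sigma_jq_j$ and $Q$ sum to zero. The positive ones among them therefore sum to some $\varrho<r_*$, and the negative ones to $-\varrho$.

We first show that

$$h(nk_0+\varrho)+h(-\varrho)<n/\omega_0\qquad(n\ge2). \tag{A2}$$

Put $\beta=1+n/2$ and $d=(\beta-1)k_0+\varrho$. Then (A2) reads

$$\omega(\beta k_0+d)+\omega(\beta k_0-d)<2\beta\omega_0.$$

The left-hand side increases with $d\ge0$. Equality holds at $d=\omega_0\sqrt{\beta^2-1}$, where the two frequencies are $\beta\omega_0\pm k_0\sqrt{\beta^2-1}$. Thus (A2) is equivalent to

$$\varrho<\omega_0\sqrt{\beta^2-1}-(\beta-1)k_0.$$

This bound increases with $\beta$ and equals $r_*$ at $\beta=2$, which proves (A2).

Let $m\ge3$, and put $Q_\pm=\max(\pm Q,0)$. By convexity, $h(nk_0+Q)\le h(nk_0+Q_+)+h(-Q_-)$. Grouping arguments of equal sign gives

$$\sum_{\sigma_j=-1}h(q_j)+h(nk_0+Q)\le h(nk_0+\varrho)+h(-\varrho)<n/\omega_0.$$

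By (A1), $\Delta>0$.

Let $m\le-1$, so that $n\le-2$. Then

$$\sum_{\sigma_j=1}h(q_j)\le h(\varrho)+h(-\varrho)\le h(2k_0+\varrho)+h(-\varrho)<2/\omega_0.$$

By (A1), $\Delta<0$. This proves (9).

## Appendix B: Expansion of the six-wave kernel

In (14), the three factors $v$ and the three factors $\bar v$ have the same mean wave number $k$, with the carrier included. Let $\xi_j$ and $\xi_j'$ be the deviations from it, and put

$$p_n=\sum_j\xi_j^n,\qquad p_n'=\sum_j\xi_j'^{\,n},\qquad S_n=p_n+p_n'.$$

All formulas below hold through third order in the deviations, with $\omega=\omega(k)$.

Write $k+\xi_j=\sinh\vartheta_j$. Then

$$G_3^{-1}=8+2\sum_{i<j}[\cosh(\vartheta_i-\vartheta_j)-1]=8+\frac1{\omega^2}\sum_{i<j}(\xi_i-\xi_j)^2\Big[1-\frac{k(\xi_i+\xi_j)}{\omega^2}\Big]=8+\frac{3p_2}{\omega^2}-\frac{3kp_3}{\omega^4}.$$

The arguments of $G_1$ are $k+\xi_1$, $k+\xi_2$, and $k+\xi_3'$. Put $Q=-\xi_3-\xi_3'$ and $P=(\xi_1-\xi_3')(\xi_2-\xi_3')$. Since

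$$\omega(k+\xi_1)+\omega(k+\xi_2)-\omega(k+\xi_3')-\omega(k+Q)=-P\,\omega''(k-\xi_3/2),$$

we obtain

$$G_1=\frac1{4\omega^2}-\frac{kQ}{2\omega^4}+\frac{(3k^2-1)Q^2}{4\omega^6}+\frac{k(1-k^2)Q^3}{\omega^8}+\frac P{8\omega^6}\Big[1-\frac{3k(Q-\xi_3/2)}{\omega^2}\Big].$$

We average over permutations within each triple. Because of the real part in (14), we also average over the exchange of the two triples. Using $\xi_1\xi_2=\xi_3^2-p_2/2$, we find

$$Q\to0,\quad Q^2\to\tfrac13S_2,\quad Q^3\to-\tfrac13S_3,\quad P\to\tfrac1{12}S_2,\quad P(Q-\xi_3/2)\to-\tfrac5{12}S_3.$$

Consequently,

$$G_3\to\frac18-\frac{3S_2}{128\omega^2}+\frac{3kS_3}{128\omega^4},\qquad G_1\to\frac1{4\omega^2}+\frac{(24k^2-7)S_2}{96\omega^6}+\frac{k(32k^2-17)S_3}{96\omega^8}.$$

The kernel $\frac{10}3\alpha_5+\alpha_3^2(G_3-9G_1)$ thus becomes $T_0+T_2S_2+T_3S_3$, with the coefficients (18).

The symmetrized symbols of $B_2$ and $B_3$ are $-p_2/2$ and $-3ip_3/2$. The number $k$ is the symbol of $k_0+D/3$ acting on a cubic expression in $v$. This gives the sextic part of (17).

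## Appendix C: Uniform wave trains

A wave $\phi=f(kx-\nu t)$ satisfies $\Omega^2f''+f+\alpha_3f^3+\alpha_5f^5=0$, where $\Omega^2=\nu^2-k^2$. For $f=ae^{i\theta}+a_3e^{3i\theta}+a_5e^{5i\theta}+\dots+\text{c.c.}$ with real coefficients, harmonic balance gives

$$\begin{aligned}
(\Omega^2-1)a&=\alpha_3(3a^3+3a^2a_3+6aa_3^2)+\alpha_5(10a^5+25a^4a_3)+O(a^9),\\
(9\Omega^2-1)a_3&=\alpha_3(a^3+6a^2a_3)+5\alpha_5a^5+O(a^7),\\
24a_5&=3\alpha_3a^2a_3+\alpha_5a^5+O(a^7).
\end{aligned}$$

To the orders displayed,

$$a_3=\tfrac18\alpha_3a^3+\big(\tfrac58\alpha_5-\tfrac{21}{64}\alpha_3^2\big)a^5,\qquad a_5=\big(\tfrac1{64}\alpha_3^2+\tfrac1{24}\alpha_5\big)a^5,$$

$$\Omega^2=1+3\alpha_3a^2+\big(\tfrac38\alpha_3^2+10\alpha_5\big)a^4+\big(5\alpha_3\alpha_5-\tfrac{57}{64}\alpha_3^3\big)a^6.$$

*The coefficient $R$.* Put $y=\langle f'^2\rangle=2a^2+\frac9{32}\alpha_3^2a^6+\dots$ Then $\Omega^2=1+M_1y+M_2y^2+M_3y^3+\dots$, with

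$$M_1=\tfrac32\alpha_3,\qquad M_2=\tfrac3{32}\alpha_3^2+\tfrac52\alpha_5,\qquad M_3=\tfrac58\alpha_3\alpha_5-\tfrac{21}{128}\alpha_3^3.$$

The solution $u=\sqrt\rho\,e^{i(qx-\nu t)}$ of Eq. (12) is mapped by $\Gamma$ to such a wave, with $k=k_0+q$. Its frequency is $\nu=\partial\mathcal E/\partial\rho$, where $\mathcal E(\rho,k)$ is the density of $K$ on this solution.

Since $\Gamma$ preserves the wave action, formula (4) gives $\rho=\sum m|z_m|^2=\nu y$. Thus $\nu^2=\omega^2+\sum_jM_j(\rho/\nu)^j$, where $\omega=\omega(k)$. Iteration yields

$$\nu=\omega+\frac{M_1}{2\omega^2}\rho+\Big(\frac{M_2}{2\omega^3}-\frac{3M_1^2}{8\omega^5}\Big)\rho^2+\Big(\frac{M_3}{2\omega^4}-\frac{M_1M_2}{\omega^6}+\frac{M_1^3}{2\omega^8}\Big)\rho^3+\dots$$

Integrate in $\rho$ and substitute $\rho=2\omega|v|^2$. The coefficient of $|v|^6$ is $T_0$, which confirms Appendix B independently. The coefficient of $|v|^8$ is

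$$R=2M_3-\frac{4M_1M_2}{\omega^2}+\frac{2M_1^3}{\omega^4},$$

as stated in (18).

*Formula (24).* To the required orders,

$$(f^2)_2=a^2+2aa_3,\quad (f^4)_2=4a^4,\quad (f^2)_4=2a(a_3+a_5),\quad (f^4)_4=a^4+12a^3a_3.$$

Therefore

$$\Omega^2U_1=3\alpha_3a^2+\big(\tfrac34\alpha_3^2+20\alpha_5\big)a^4+O(a^6),$$

$$\Omega^2U_2=\big(\tfrac34\alpha_3^2+5\alpha_5\big)a^4+\big(\tfrac{23}2\alpha_3\alpha_5-\tfrac{15}8\alpha_3^3\big)a^6+O(a^8).$$

It follows that $\frac14\Omega^2U_1^2=\frac94\alpha_3^2a^4+\big(30\alpha_3\alpha_5-\frac{45}8\alpha_3^3\big)a^6+O(a^8)$. Subtraction gives (24).
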